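# Paramodular Hecke Algebras and Fourier Coefficients

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Let $S_k(\mathrm K(N))$ be the space of Siegel cusp forms of degree two and weight $k$ for the paramodular group

$$\mathrm K(N)=\mathrm{Sp}(4,\mathbb Q)\cap\begin{bmatrix}\mathbb Z&N\mathbb Z&\mathbb Z&\mathbb Z\\ \mathbb Z&\mathbb Z&\mathbb Z&N^{-1}\mathbb Z\\ \mathbb Z&N\mathbb Z&\mathbb Z&\mathbb Z\\ N\mathbb Z&N\mathbb Z&N\mathbb Z&\mathbb Z\end{bmatrix}.$$

By a *newform* we mean a non-zero element of the new subspace that is a Hecke eigenform at almost all primes. A newform determines an irreducible representation $\pi_p$ of $\mathrm{GSp}(4,\mathbb Q_p)$ for each prime $p$, and one would like to recover $\pi_p$ from the Fourier expansion. If $p^2\nmid N$, every Hecke operator at $p$ has upper block coset representatives, so its effect on Fourier coefficients can be written down (see [An], [Ma]). This fails when $p^2\mid N$.

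The strongest result known to us for $p^2\mid N$ is the main theorem of Johnson-Leung, Roberts and Schmidt [JRS, Theorem 12.1.2]. For a newform, it ties the Fourier coefficients to the eigenvalues $\lambda_p$ and $\mu_p$ of

$$T_{0,1}=p^{3-k}T(1,1,p,p),\qquad T_{1,0}=p^{6-2k}T(1,p,p,p^2).$$

There is one identity for $\mu_p$, and there are three alternative identities for $\lambda_p$. These eigenvalues give the Euler factor, but they do not give $\pi_p$. For example, every supercuspidal $\pi_p$ has $\lambda_p=0$ and $\mu_p=-p^2$.

In this work we extend that theorem from two Hecke operators to all Hecke operators at $p$, and from newforms to the whole space. In particular, the linear relations among the Fourier coefficients of a newform determine $\pi_p$ itself. We also obtain a single formula for $\lambda_p$ and a closed formula for the twisted gamma factors of $\pi_p$.

The determination of $\pi_p$ has no analogue for $\mathrm{GL}(2)$. There, all supercuspidal representations with trivial central character have the same Kirillov model and the same newvector, and Loeffler and Weinstein [LW] use modular symbols to compute local components. For paramodular forms, supercuspidal components at level $16$ are studied in [PSY], and the Hecke algebra of prime level is studied in [JPR].

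### 1.1 Local results

Let $V$ be a representation of $\mathrm{GSp}(4)$ over a $p$-adic field, let $P$ be the Siegel parabolic subgroup, and let $K$ be a paramodular subgroup.

Theorem 3.1 extends identities of [JRS] from newvectors to all $K$-fixed vectors, with explicit error terms of lower level. Proposition 3.3 shows that universal identities of this kind do not exist for general Hecke operators.

For those operators we use the twisted Jacquet module of $V$ attached to the binary form $xy$. We show that the relations in this module among the $P$-translates of the $K$-fixed vectors determine their Whittaker functions on $P$. Here Whittaker functions are taken with respect to a maximal unipotent subgroup $U$ that is *not* contained in $P$. For this choice $UPK$ is the whole group at every level (Lemma 5.1), although $PK$ is not.

Some of the tools are known. Lemma 4.1 is an instance of root exchange [GRS]. The connection between split Bessel functionals, Kirillov theory and Novodvorsky's integrals is developed in [RS2] and [RW]. Character sums of translates of paramodular vectors appear in [JR].

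### 1.2 Results about Siegel modular forms

Fix a prime $p$ with $n=v_p(N)\ge2$. Write $[\alpha,b,\gamma]$ for $\left[\begin{smallmatrix}\alpha&b/2\\ b/2&\gamma\end{smallmatrix}\right]$, and put $S[A]={}^tASA$. The Fourier coefficients $a(S)$ of $F\in S_k(\mathrm K(N))$ are supported on the set $A(N)^+$ of positive definite $[\alpha,b,\gamma]$ with $\alpha,b\in\mathbb Z$ and $\gamma\in N\mathbb Z$.

A block diagonal element $m$ of $\mathrm{GSp}(4,\mathbb Q_p)$ acts on the adelization of $F$. The resulting cusp form $mF$ has coefficients $(t\det A)^{-k}a(tS[A])$, with rational $t$ and $A$ depending only on $m$ and $N$. For example, if

$$X=\mathrm{diag}(1,p^{-1},p^{-1},1),$$

then $XF$ has coefficients $a([p\alpha,b,\gamma/p])$. A *block diagonal operator* is a finite linear combination of such elements $m$.

We write $F_1\approx F_2$ if, for some $R\ge0$, the coefficients of $F_1$ and $F_2$ agree on

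$$\Omega_R=\{[\alpha,b,\gamma]\in A(N)^+ : p\nmid b,\ p^R\mid\alpha,\ p^{n+R}\mid\gamma\}.$$

Lemma 7.1 supplies an explicit $R$. Thus each relation $\approx$ below is a linear identity among the numbers $a(S)$.

**The main theorem.** In (4.3) and (5.2) we define explicit block diagonal operators $D_\chi$, for the characters $\chi$ of $\mathbb Z_p^\times$, and $B^0_T,B^1_T$, for the double cosets $T$ of the paramodular group at $p$. They do not depend on the form.

**Theorem 1.1.** *Let $F\in S_k(\mathrm K(N))$ be a newform, let $T$ be any double coset at $p$, and write $TF=\lambda(T)F$.*

1. *The representation $\pi_p$ is generic if and only if $D_1F\not\approx0$. In this case there are Laurent polynomials $f\ne0$ and $f_\chi$, almost all zero, such that*
$$f(X)B^1_TF\approx\sum_\chi f_\chi(X)D_\chi F.$$
*The quotients $f_\chi/f$ are unique, and $\lambda(T)$ is the constant term of the Laurent expansion of $\sum_\chi f_\chi/f$ at $X=0$.*
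2. *If $\pi_p$ is non-generic, then $B^0_TF\approx\lambda(T)F$, and $F\not\approx0$.*

The next theorem has no newform hypothesis, and $Y$ may be all of $S_k(\mathrm K(N))$. Its proof reconstructs the Hecke operators from the relations.

**Theorem 1.2.** *Assume that $v_p(N')=v_p(N)$. Let $Y\subset S_k(\mathrm K(N))$ and $Y'\subset S_{k'}(\mathrm K(N'))$ be subspaces stable under all Hecke operators at $p$. A linear map $\phi:Y\to Y'$ commutes with all these operators if and only if*
$$\sum_i m_iF_i\approx0\ \Longrightarrow\ \sum_i m_i\phi(F_i)\approx0$$
*for all finite families of block diagonal $m_i$ and $F_i\in Y$. In particular, two newforms in these spaces have isomorphic components at $p$ if and only if they satisfy the same relations.*

**Fourier coefficients.** For the two standard operators there are direct formulas. For any coefficient function $a$, put

$$a_j(S)=\sum_{c\bmod p^j}a\big(S\left[\begin{smallmatrix}1&\\ c&p^j\end{smallmatrix}\right]\big).$$

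For $S=[\alpha,b,\gamma]\in A(N)^+$ with $p\nmid b$, choose integers $c,c'$ with $p\mid\alpha+bc$ and $p\mid\gamma/N+bc'$. Put

$$S^+=p^{-1}S\left[\begin{smallmatrix}1&\\ c&p\end{smallmatrix}\right],\qquad S^-=p^{-1}S\left[\begin{smallmatrix}p&Nc'\\ &1\end{smallmatrix}\right].$$

**Theorem 1.3.** *Let $F\in S_k(\mathrm K(N))$ be arbitrary, and let $a,a',a''$ be the Fourier coefficients of $F$, $T_{0,1}F$ and $T_{1,0}F$.*

1. *If $S\in A(N)^+$ and $p\nmid b$, then*
$$a'(S)=p^{3-k}a(pS)+p\,a(S^+)+p\,a(S^-),\qquad a''(S)=p^{3-k}a_1(S).$$
2. *If $S\in A(N/p^2)^+$ and $S\notin A(N/p)^+$, then*
$$a'_1(S)=p^{3-k}a_1(pS)+p\,a_2(p^{-1}S),\qquad a''_1(S)=p^{3-k}a_2(S)-p^2a_1(S).$$
3. *These equations determine $T_{0,1}F$ and $T_{1,0}F$ uniquely in $S_k(\mathrm K(N))$.*
4. *If $F$ is a newform, then $a(S)\neq0$ for some $S$ with $p\nmid b$. Any such $S$ gives both $\lambda_p$ and $\mu_p$ by (1).*

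For newforms, the second formula in (1) and the formulas in (2) are contained in [JRS, Sect. 12.1].

**Twists.** Let $\psi$ be the character of $\mathbb Q_p$ with $\psi(x)=e^{-2\pi ix}$ on $\mathbb Z[1/p]$. Let $\chi$ be a character of $\mathbb Q_p^\times$ of conductor $p^r>1$ with $\chi(p)=1$, and put $\mathfrak g(\chi)=\sum_c\chi(c)\psi(c/p^r)$. Let $C_\chi F$ and $C'_\chi F$ be the cusp forms with coefficients

$$p^{-rk}\sum_c\chi(c)\,a\big(S\left[\begin{smallmatrix}1&\\ c&p^r\end{smallmatrix}\right]\big)\quad\text{and}\quad p^{-rk}\sum_c\bar\chi(Np^{-n}c)\,a\big(S\left[\begin{smallmatrix}p^r&Nc\\ &1\end{smallmatrix}\right]\big).$$

In all three sums $c$ runs over $(\mathbb Z/p^r\mathbb Z)^\times$.

**Theorem 1.4.** *Let $F$ be a newform with $\pi_p$ generic and with Atkin–Lehner eigenvalue $\varepsilon_p$. Let $f_1,f_2$ be Laurent polynomials, and put $x=p^{1/2-s}$. Then $f_1(X)C_\chi F\approx f_2(X)C'_\chi F$ if and only if*
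$$f_1(x)\,\gamma(s,\pi_p\otimes\chi,\psi)=f_2(x)\,\varepsilon_p\,p^{-2r}\mathfrak g(\bar\chi)^4x^{n+4r}.$$

# Part I. Local Theory

## 2 Background

This section fixes notation and lists the results that we take from [JRS] and [RS1].

### 2.1 Some definitions

In Part I, $F$ is a nonarchimedean local field of characteristic zero, with integers $\mathfrak o$, prime ideal $\mathfrak p=\varpi\mathfrak o$, and residue field of order $q$. We fix a character $\psi$ of $F$ of conductor $\mathfrak o$, and we give $\mathfrak o$ volume $1$.

Let $G=\mathrm{GSp}(4,F)$, defined by $\left[\begin{smallmatrix}&1_2\\-1_2&\end{smallmatrix}\right]$, and let $e_1,\dots,e_4$ be the standard basis of $F^4$. All representations of $G$ are smooth with trivial action of the center, and we write $gv$ for $\pi(g)v$. The factors of the Siegel parabolic subgroup $P=MN_P$ consist of the elements

$$m(A,t)=\begin{bmatrix}tA&\\&{}^tA^{-1}\end{bmatrix},\qquad \mathsf n(x,y,z)=\begin{bmatrix}1_2&\left[\begin{smallmatrix}x&y\\y&z\end{smallmatrix}\right]\\&1_2\end{bmatrix}.$$

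We put

$$\mathsf n(x)=\mathsf n(x,0,0),\quad \bar{\mathsf n}(x)={}^t\mathsf n(x),\quad u(c)=m(\left[\begin{smallmatrix}1&\\c&1\end{smallmatrix}\right],1),\quad u'(c)=m(\left[\begin{smallmatrix}1&c\\&1\end{smallmatrix}\right],1),$$

$$d(t)=\mathrm{diag}(1,t,t,1),\quad X=d(\varpi^{-1}),\quad \Delta=m(1,\varpi),\quad \eta=\mathrm{diag}(1,\varpi^{-1},1,\varpi).$$

Let $s_2=\mathsf n(1)\bar{\mathsf n}(-1)\mathsf n(1)$. Let $t_j$ fix $e_1,e_3$ and send $e_2\mapsto\varpi^je_4$ and $e_4\mapsto-\varpi^{-j}e_2$. Then $t_j=\eta t_{j-1}$, and

$$u(c)\mathsf n(x,y,z)u(-c)=\mathsf n(x,\,y+cx,\,z+2cy+c^2x),\qquad t_j\mathsf n(0,y,0)t_j^{-1}=u'(-y\varpi^j).\tag{2.1}$$

Conjugation by $d(t)$ sends $\mathsf n(x,y,z)$, $u(c)$ and $\bar{\mathsf n}(x)$ to $\mathsf n(x/t,y,tz)$, $u(tc)$ and $\bar{\mathsf n}(tx)$.

### 2.2 Paramodular and stable Klingen vectors

The group $\mathrm K(\mathfrak p^j)$ consists of the elements of $G$ with unit similitude in

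$$\begin{bmatrix}\mathfrak o&\mathfrak p^j&\mathfrak o&\mathfrak o\\ \mathfrak o&\mathfrak o&\mathfrak o&\mathfrak p^{-j}\\ \mathfrak o&\mathfrak p^j&\mathfrak o&\mathfrak o\\ \mathfrak p^j&\mathfrak p^j&\mathfrak p^j&\mathfrak o\end{bmatrix}.$$

For $j\ge1$ let $\mathrm K_s(\mathfrak p^j)=\mathrm K(\mathfrak p^{j-1})\cap\mathrm K(\mathfrak p^j)$. The fixed spaces of these two groups in a representation $V$ are $V(j)$ and $V_s(j)$, and the averaging projections onto them are $p_j$ and $E_j$. The double cosets of $\Delta$ and $\eta^{-1}$ define the operators $T_{0,1},T_{1,0}$ on $V(j)$ and $T^s_{0,1},T^s_{1,0}$ on $V_s(j)$. Put

$$\tau_j=E_{j+1}:V_s(j)\to V_s(j+1),\qquad \sigma_j=E_j\eta^{-1}:V_s(j+1)\to V_s(j).$$

The following statements, for $j\ge1$, are proved in Sects. 3.1–3.9 of [JRS].

* **(K1)** $\mathrm K(\mathfrak p^j)=\mathrm K_s(\mathfrak p^j)L_j$, where $L_j$ is the subgroup of $\mathrm K(\mathfrak p^j)$ fixing $e_1$ and $e_3$.
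* **(K2)** The map $\tau_j$ is the average over $\mathsf n(0,0,\mathfrak p^{-j})$, and it is injective. Also $t_jV_s(j)\subset V_s(j+1)$, and $(q+1)p_j=q\tau_j+t_j$ on $V_s(j)$.
* **(K3)** $T^s_{1,0}=q^4\sigma_j\tau_j$ on $V_s(j)$, and $T^s_{0,1}$ commutes with $T^s_{1,0}$ and with $\tau_j$.
* **(K4)** If $j\ge2$, then $\sigma_j\tau_j=\tau_{j-1}\sigma_{j-1}$ and $\sigma_jt_j=t_{j-1}E_{j-1}$ on $V_s(j)$.
* **(K5)** If $v\in V(j)$, then $T_{0,1}v=(\tau_j+q^{-1}t_j)T^s_{0,1}v$, and likewise for $T_{1,0}$. Moreover,
$$T^s_{0,1}v=q\sum_{c\in\mathfrak o/\mathfrak p}u(c)d(\varpi)v+q\sum_{x,y\in\mathfrak o/\mathfrak p}\mathsf n(x,y,0)\Delta v.$$

Suppose that $V$ is irreducible and that some $V(j)$ is non-zero. The least such $j$ is the *level* of $V$. The corresponding space is one-dimensional, and its non-zero elements are the *newvectors*. If $V$ is generic, then each non-zero $V(j)$ contains a vector whose Whittaker function, for a character of conductor $\mathfrak o$, is non-zero at $1$. See Proposition 4.1.3 and Theorems 7.5.1 and 7.5.4 of [RS1].

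From now on, $n\ge2$ and $K=\mathrm K(\mathfrak p^n)$.

## 3 The two standard Hecke operators

The results of this section hold for every representation $V$. For a newvector, the terms $v_1$ and $v_2$ below vanish, and (3.1)–(3.3) become the identities in parts (2) and (3) of [JRS, Theorem 12.1.2].

**Theorem 3.1.** *Let $v\in V(n)$ and $w=\sigma_{n-1}v$. Define elements of $V(n-1)$ by*
$$v_1=q(q+1)p_{n-1}\Delta v,\qquad v_2=q^2(q+1)p_{n-1}w.$$
*Then*

$$T_{1,0}v=q^4\tau_n\tau_{n-1}w-q^2\eta w+\eta v_2,\tag{3.1}$$
$$\sigma_{n-1}T_{1,0}v=(T^s_{1,0}-q^2)w+v_2,\tag{3.2}$$
$$\sigma_{n-1}T_{0,1}v=T^s_{0,1}w+v_1,\tag{3.3}$$
$$T_{0,1}v=\tau_nT^s_{0,1}v+\sum_{x,c\in\mathfrak o/\mathfrak p}\mathsf n(x)u'(c\varpi^n)Xv+v_3,\tag{3.4}$$

*where $v_3$ is fixed by $\mathsf n(0,\mathfrak p^{-1},0)$.*

*Proof.* By (K3)–(K5), $T_{1,0}v=q^4(\tau_n+q^{-1}t_n)\tau_{n-1}w$. By (K2), and because $t_{n-1}^2$ fixes $w$,

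$$q\,t_n\tau_{n-1}w=\eta t_{n-1}\big((q+1)p_{n-1}w-t_{n-1}w\big)=\eta\big((q+1)p_{n-1}w-w\big).$$

This proves (3.1).

By (K4) we have $\sigma_n=\tau_{n-1}\sigma_{n-1}$ on $V(n)$, and by definition $\sigma_n\eta=\tau_{n-1}$ on $V_s(n-1)$. Applying $\sigma_n$ to (3.1) therefore gives

$$\tau_{n-1}\sigma_{n-1}T_{1,0}v=\tau_{n-1}\big(q^4\sigma_{n-1}\tau_{n-1}w-q^2w+v_2\big).$$

Now (3.2) follows from (K3) and the injectivity of $\tau_{n-1}$.

For (3.3) we apply $\sigma_n$ to the two terms of $T_{0,1}v$ in (K5). By (K3) and (K4), the first term gives

$$\sigma_n\tau_nT^s_{0,1}v=q^{-4}T^s_{0,1}T^s_{1,0}v=T^s_{0,1}\tau_{n-1}w=\tau_{n-1}T^s_{0,1}w.$$

The second term gives $q^{-1}t_{n-1}E_{n-1}T^s_{0,1}v$. Since $d(\varpi)=s_2^{-1}\Delta s_2$, the last formula of (K5) shows that $E_{n-1}T^s_{0,1}v=(q^2+q^3)E_{n-1}\Delta v$. The vector $\Delta v$ is fixed by $\Delta L_n\Delta^{-1}=L_{n-1}$, so $E_{n-1}\Delta v=p_{n-1}\Delta v$ by (K1). Hence the second term gives $v_1=\tau_{n-1}v_1$. Cancelling $\tau_{n-1}$ proves (3.3).

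Finally, $t_n\Delta t_n^{-1}=\varpi X$. By (K5) and (2.1), equation (3.4) therefore holds with

$$v_3=t_n\sum_cu(c)d(\varpi)v.$$

Let $I$ be the group of $m(A,1)$ with $A\in\mathrm{GL}(2,\mathfrak o)$ and $A_{12}\in\mathfrak p^{n-1}$. Let $I'$ be its subgroup defined by $A_{21}\in\mathfrak p$. Then $I'$ fixes $d(\varpi)v$, and $I=\bigsqcup_cu(c)I'$ because $n\ge2$. So $t_n^{-1}v_3$ is fixed by $u'(\mathfrak p^{n-1})\subset I$. The last assertion now follows from (2.1). ∎

The next lemma is a form of the description of the image of $\eta$ in [RS1, Sect. 3.2].

**Lemma 3.2.** *If $v\in V(n)$ is fixed by $\mathsf n(0,\mathfrak p^{-1},0)$, then $v\in\eta V(n-2)$.*

*Proof.* The vector $\eta^{-1}v$ is fixed by the diagonal elements with unit entries, by the copy of $\mathrm{SL}(2,\mathfrak o)$ acting on $e_1,e_3$, by $L_{n-2}$, and by $\mathsf n(0,\mathfrak o,0)$. Conjugating the last group by $s_2$ and $t_{n-2}$ gives the other short root subgroups of $\mathrm K(\mathfrak p^{n-2})$. These groups together generate $\mathrm K(\mathfrak p^{n-2})$. ∎

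One might hope for a non-trivial identity $\mathcal A_1T=\mathcal A_2$, with $\mathcal A_i\in\mathbb C[P]$, for every Hecke operator $T$. This is impossible. The group $K'=\eta\mathrm K(\mathfrak p^{n-2})\eta^{-1}$ contains $K$, so averaging over $K'$ is an element of the Hecke algebra of $K$.

**Proposition 3.3.** *Let $T$ be the average over $K'$, and let $\mathcal A_1,\mathcal A_2\in\mathbb C[P]$. If $\mathcal A_1Tv=\mathcal A_2v$ for all $V$ and all $v\in V(n)$, then both sides are always zero.*

*Proof.* We first show that $K'\not\subset PK$. Let $c=\varpi^{n-1}$ and $g={}^t\mathsf n(0,c,0)\in K'$. An element of $Pg\cap K$ would have last row $(cy,cx,x,y)$ with $x\in\mathfrak p^n$ and $y\in\mathfrak p$. Then $cx\in\mathfrak p^{n+1}$, so the symplectic pairing of its second and fourth rows would lie in $\mathfrak p$. This pairing must be a unit, so $g\notin PK$.

It suffices to prove the proposition in the universal case. There $V$ is the space of locally constant functions on $G$ modulo its center with compact support, under left translation, and $v$ is the characteristic function of $K$. The function $\mathcal A_1Tv$ is right $K'$-invariant, while $\mathcal A_2v$ is supported on $PK$. By the first paragraph, $PK$ contains no coset $hK'$. Hence both functions vanish. ∎

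## 4 The split Bessel module

In this section we compare two twisted Jacquet modules. The first records relations among Fourier coefficients, and the second carries the Whittaker functionals.

Let $\mathcal B=\mathcal B(V)$ be the largest quotient of $V$ on which $\mathsf n(x,y,z)$ acts by $\psi(y)$. Let $\mathcal K$ be the largest quotient on which the Heisenberg group $H=\{u(c)\mathsf n(0,y,z)\}$ acts by $\psi(y)$. We write $[w]$ and $\langle w\rangle$ for the images of $w\in V$ in $\mathcal B$ and $\mathcal K$. The elements $d(t)$ act on both quotients, and the elements $\bar{\mathsf n}(x)$ act on $\mathcal K$.

For $\delta\in\{0,1\}$, let $\ell_\delta:\mathcal K\to\mathcal W_\delta$ be the largest quotient on which $\bar{\mathsf n}(x)$ acts by $\psi(\delta x)$. We also regard $\ell_\delta$ as a map on $V$. The group $U=H\bar{\mathsf n}(F)$ is conjugate under $s_2\in K$ to the standard maximal unipotent subgroup. Thus $\mathcal W_1$ is the Whittaker quotient of $V$, and $\mathcal W_0$ is a degenerate Whittaker quotient.

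We use two standard facts (see [BZ] and [RS1, Sect. 2.5]).

* **(W1)** For $\kappa\in\mathcal K$, the function $t\mapsto\ell_1(d(t)\kappa)$ vanishes for large $|t|$. Passing to this function identifies $\ker\ell_0$ with the space $\mathcal S(F^\times,\mathcal W_1)$ of locally constant, compactly supported functions.
* **(W2)** If $V$ is irreducible, then $\dim\mathcal W_0<\infty$ and $\dim\mathcal W_1\le1$.

**Lemma 4.1.** *The formulas*
$$\beta[w]=\int_F\langle\mathsf n(x)w\rangle\,dx,\qquad \beta'\langle w\rangle=\int_F[u(c)w]\,dc$$
*define mutually inverse maps between $\mathcal B$ and $\mathcal K$. Moreover, $\beta\circ d(t)=|t|^{-1}d(t)\circ\beta$, and $\beta[v]=\langle v\rangle$ for $v\in V(n)$.*

*Proof.* By (2.1),

$$[u(c)\mathsf n(x)w]=\psi(cx)[u(c)w],\qquad \langle\mathsf n(x)u(c)w\rangle=\psi(-cx)\langle\mathsf n(x)w\rangle.\tag{4.1}$$

Hence the first integrand is supported on $\mathfrak p^{-j}$ if $u(\mathfrak p^j)$ fixes $w$. Likewise, the second is supported on $\mathfrak p^{-j}$ if $\mathsf n(\mathfrak p^j)$ fixes $w$. So the integrals are finite sums, and by (2.1) they factor through the stated quotients. For large $j$,

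$$\beta\beta'\langle w\rangle=\int_F\Big(\int_{\mathfrak p^{-j}}\psi(-cx)\,dc\Big)\langle\mathsf n(x)w\rangle\,dx=q^j\int_{\mathfrak p^j}\langle\mathsf n(x)w\rangle\,dx=\langle w\rangle.$$

The same computation, with the first formula of (4.1), gives $\beta'\beta=1$. The formula for $d(t)$ is a change of variables. The last assertion follows from the support statement with $j=0$. ∎

For $\zeta\in\mathcal B$ put $\xi_\zeta(t)=\ell_1\beta(d(t)\zeta)$, and let $\mathcal B^\circ=\ker(\ell_0\beta)$. By (W1), the map $\zeta\mapsto\xi_\zeta$ identifies $\mathcal B^\circ$ with $\mathcal S(F^\times,\mathcal W_1)$. Also $\xi_{X\zeta}(t)=\xi_\zeta(t/\varpi)$.

We now define the block diagonal operators. For $g=\mathsf n(x,y,z)m\in P$ with $m\in M$, choose $j$ such that $m^{-1}\mathsf n(\mathfrak p^j)m\subset K$. Put

$$B_g=\int_{\mathfrak p^{-j}}\psi(y+cx)\,u(c)m\,dc.$$

On $K$-fixed vectors this is a finite linear combination of elements of $M$, independent of $V$. By (2.1) and the proof of Lemma 4.1, $[B_gv]=\beta'\langle gv\rangle$. Hence

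$$\ell_\delta\beta[B_gv]=\ell_\delta(gv)\qquad(v\in V(n)).\tag{4.2}$$

Let $\chi$ be a character of $\mathfrak o^\times$ of conductor $\mathfrak p^r$, with $r\ge1$. Summing over $(\mathfrak o/\mathfrak p^r)^\times$, put

$$\mathfrak g(\chi)=\sum_c\chi(c)\psi(c\varpi^{-r}),\qquad C_\chi=\sum_c\chi(c)u(c)\eta^{-r}.$$

For such $\chi$, and for the trivial character, define

$$D_\chi=\chi(-1)q^{2r}\mathfrak g(\chi)^{-2}X^{2r}C_\chi,\qquad D_1=1-q^{-1}+X^2\Big(\sum_{c\in\mathfrak o/\mathfrak p}u(c)-q\Big)\eta^{-1}.\tag{4.3}$$

**Lemma 4.2.** *Let $v\in V(n)$, and let $\chi$ be any character of $\mathfrak o^\times$. Then $\zeta=[D_\chi v]$ lies in $\mathcal B^\circ$. The function $\xi_\zeta$ equals $\bar\chi(t)\ell_1(v)$ on $\mathfrak o^\times$ and vanishes elsewhere.*

*Proof.* Let $r\ge1$, and let $\varphi$ be a function on $\mathfrak o/\mathfrak p^r$. Assume that $\hat\varphi(x)=\sum_c\varphi(c)\psi(-cx)$ vanishes on $\mathfrak p^{1-r}$. Since $u(\mathfrak p^r)$ fixes $\eta^{-r}v$, equation (4.1) gives

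$$\beta\Big[\sum_c\varphi(c)u(c)\eta^{-r}v\Big]=\int_{\varpi^{-r}\mathfrak o^\times}\hat\varphi(x)\langle\mathsf n(x)\eta^{-r}v\rangle\,dx.$$

The element $\eta$ commutes with the copy of $\mathrm{SL}(2,F)$ acting on $e_1,e_3$, and in that group

$$\begin{bmatrix}1&x\\&1\end{bmatrix}=\begin{bmatrix}1&\\x^{-1}&1\end{bmatrix}\begin{bmatrix}x&\\&x^{-1}\end{bmatrix}\begin{bmatrix}x^{-1}&1\\-1&\end{bmatrix}.$$

For $x=\varpi^{-r}y^{-1}$ with $y\in\mathfrak o^\times$, it follows that

$$\mathsf n(x)\eta^{-r}v=\bar{\mathsf n}(x^{-1})d(\varpi^{2r})v=X^{-2r}\bar{\mathsf n}(y\varpi^{-r})v.$$

By Lemma 4.1 we obtain

$$\beta\Big[X^{2r}\sum_c\varphi(c)u(c)\eta^{-r}v\Big]=q^{-2r}\sum_{y\in(\mathfrak o/\mathfrak p^r)^\times}\hat\varphi(\varpi^{-r}y^{-1})\langle\bar{\mathsf n}(y\varpi^{-r})v\rangle.$$

For $\chi\ne1$ take $\varphi=\chi$, extended by zero, so that $\hat\varphi(\varpi^{-r}y^{-1})=\chi(-y)\mathfrak g(\chi)$. For $\chi=1$ take $r=1$, $\varphi(0)=1-q$, and $\varphi=1$ elsewhere, so that $\hat\varphi(\varpi^{-1}y^{-1})=-q$. The results are

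$$\beta[D_\chi v]=\mathfrak g(\chi)^{-1}\sum_y\chi(y)\langle\bar{\mathsf n}(y\varpi^{-r})v\rangle,\qquad \beta[D_1v]=\langle v\rangle-q^{-1}\sum_{y\in\mathfrak o/\mathfrak p}\langle\bar{\mathsf n}(y\varpi^{-1})v\rangle.$$

Both elements are killed by $\ell_0$.

To find $\xi_\zeta$, note that $\ell_1(d(t)\bar{\mathsf n}(x)v)=\psi(tx)\ell_1(d(t)v)$. In particular $\ell_1(d(t)v)=0$ for $t\notin\mathfrak o$. For $t\in\mathfrak o$, the two formulas above multiply $\ell_1(d(t)v)$ by $\bar\chi(t)$ if $t$ is a unit, and by $0$ otherwise. ∎

## 5 The full Hecke algebra

We now recover all Hecke operators from relations in $\mathcal B$. The first step is a decomposition that holds at every level.

**Lemma 5.1.** $G=\bar{\mathsf n}(F)\,P\,K$.

*Proof.* Let $\Pi_0=Fe_1+Fe_2$, whose stabilizer is $P$. An element $g$ lies in $\bar{\mathsf n}(x)PK$ if and only if $\bar{\mathsf n}(x)\Pi_0\in gK\Pi_0$.

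The group $K$ contains $\mathrm{SL}(2,\mathfrak o)\times L_n$. The two factors are transitive on the lines of $Fe_1+Fe_3$ and of $Fe_2+Fe_4$, respectively. So every vector can be moved into $\Pi_0$ by $K$. Applying this to $g^{-1}e_2$, we see that some member of $gK\Pi_0$ contains $e_2$.

The Lagrangian planes containing $e_2$ form a projective line, and the planes $\bar{\mathsf n}(x)\Pi_0=F(e_1+xe_3)+Fe_2$ are dense in it. The set $gK\Pi_0$ is open in the Lagrangian Grassmannian and meets this line. It therefore contains some $\bar{\mathsf n}(x)\Pi_0$. ∎

Let $\mathcal C$ be the class of finite direct sums of irreducible, admissible representations each of which has a non-zero $K$-fixed vector.

**Proposition 5.2.** *Let $V\in\mathcal C$.*

1. *The space $\mathcal B^\circ$ is spanned by the elements $X^i[D_\chi v]$ with $i\in\mathbb Z$ and $v\in V(n)$. Also, $[D_1v]=0$ if and only if $\ell_1(v)=0$.*
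2. *Every $\zeta\in\mathcal B$ satisfies a finite relation*
$$f(X)\zeta=\sum_{\chi,i}X^i[D_\chi v_{\chi,i}],\qquad 0\ne f\in\mathbb C[X^{\pm1}],\quad v_{\chi,i}\in V(n).\tag{5.1}$$
3. *Given any such relation, let $v_0$ be the constant term of $f(X)^{-1}\sum_{\chi,i}X^iv_{\chi,i}$, regarded as a formal Laurent series with coefficients in $V(n)$. Then $\ell_1\beta(\zeta)=\ell_1(v_0)$.*

*Proof.* (1) By Sect. 2.2 and (W2), the map $\ell_1:V(n)\to\mathcal W_1$ is surjective. The characters of $\mathfrak o^\times$ and their translates span $\mathcal S(F^\times)$. The claims now follow from Lemma 4.2.

(2) The quotient $\mathcal B/\mathcal B^\circ\cong\mathcal W_0$ is finite-dimensional. Take for $f$ the characteristic polynomial of $X$ on it, and use (1).

(3) Put $\Xi(\zeta)=\sum_i\xi_\zeta(\varpi^i)X^i$. By (W1) this is a formal Laurent series over $\mathcal W_1$. We have $\Xi(X\zeta)=X\Xi(\zeta)$, and $\Xi([D_\chi v])=\ell_1(v)$ by Lemma 4.2. Hence $f(X)\Xi(\zeta)=\sum X^i\ell_1(v_{\chi,i})$. The constant term of $\Xi(\zeta)$ is $\ell_1\beta(\zeta)$. ∎

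Let $T$ be a double coset of $K$. By Lemma 5.1 we can write $T=\bigsqcup_j\bar{\mathsf n}(x_j)g_jK$ with $g_j\in P$. Define

$$B^\delta_T=\sum_j\psi(\delta x_j)B_{g_j}\qquad(\delta=0,1).\tag{5.2}$$

By (4.2),

$$\ell_\delta\beta[B^\delta_Tv]=\ell_\delta(Tv)\qquad(v\in V(n)).\tag{5.3}$$

**Theorem 5.3.** *Let $V$ be irreducible of level $n$, let $v$ be a newvector, and write $Tv=\lambda(T)v$.*

1. *The representation $V$ is generic if and only if $[D_1v]\ne0$. In this case there is a relation $f(X)[B^1_Tv]=\sum_\chi f_\chi(X)[D_\chi v]$ with $f\ne0$. The quotients $f_\chi/f$ are unique, and $\lambda(T)$ is the constant term of their sum.*
2. *If $V$ is non-generic, then $[B^0_Tv]=\lambda(T)[v]$.*

*Proof.* (1) The representation is generic exactly when $\ell_1(v)\ne0$. Proposition 5.2 now gives the criterion and the relation. Together with (5.3), it also gives the value of $\lambda(T)$. By Lemma 4.2 the elements $[D_\chi v]$ are linearly independent over $\mathbb C[X^{\pm1}]$, which gives uniqueness.

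(2) Here $\mathcal W_1=0$, so $\ell_0\beta$ is injective. The claim follows from (5.3) and $\beta[v]=\langle v\rangle$. ∎

**Theorem 5.4.** *Let $V,V'\in\mathcal C$, and assume that $\mathcal B(\pi)\ne0$ for each irreducible summand $\pi$ of $V'$. For a linear map $\phi:V(n)\to V'(n)$, the following are equivalent.*

1. *The map $\phi$ commutes with all Hecke operators.*
2. *Whenever $\sum_i[m_iv_i]=0$ with $m_i\in M$ and $v_i\in V(n)$, also $\sum_i[m_i\phi(v_i)]=0$.*

*Proof.* (1) ⇒ (2). Both representations are semisimple and generated by their $K$-fixed vectors. So $\phi$ extends to a $G$-map, and (2) follows.

(2) ⇒ (1). Let $\mathcal B_M\subset\mathcal B(V)$ be the span of the elements $[mv]$ with $m\in M$ and $v\in V(n)$. By (2) there is a linear map $\Phi:\mathcal B_M\to\mathcal B(V')$ with $\Phi[mv]=[m\phi(v)]$. It commutes with $X$. We claim that, for $\zeta\in\mathcal B_M$ and $\delta=0,1$,

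$$\ell_\delta\beta(\zeta)=0\ \Longrightarrow\ \ell_\delta\beta(\Phi\zeta)=0.\tag{5.4}$$

For $\delta=0$ this follows from the spanning statement in Proposition 5.2(1).

For $\delta=1$, choose a relation (5.1) for $\zeta$ and apply $\Phi$ to it. By Proposition 5.2(3), we have $\ell_1\beta(\zeta)=\ell_1(v_0)$ and $\ell_1\beta(\Phi\zeta)=\ell_1(\phi(v_0))$. If $\ell_1(v_0)=0$, then $[D_1v_0]=0$. Hence $[D_1\phi(v_0)]=0$, and so $\ell_1(\phi(v_0))=0$. This proves (5.4).

Now let $v\in V(n)$, let $T$ be a double coset, and put $v'=\phi(Tv)-T\phi(v)$. For $g\in G$, use Lemma 5.1 to write

$$gK=\bar{\mathsf n}(x)hK,\qquad gT=\bigsqcup_j\bar{\mathsf n}(x_j)h_jK,\qquad h,h_j\in P.$$

Put

$$\zeta_\delta=\psi(\delta x)[B_hTv]-\sum_j\psi(\delta x_j)[B_{h_j}v].$$

By (4.2) we have $\ell_\delta\beta(\zeta_\delta)=0$ and $\ell_\delta\beta(\Phi\zeta_\delta)=\ell_\delta(gv')$. By (5.4), $\ell_\delta(gv')=0$ for all $g$ and both $\delta$.

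The subrepresentation $V''$ generated by $v'$ is a direct summand of $V'$. It follows that $\mathcal W_0(V'')=\mathcal W_1(V'')=0$. By (W1) and Lemma 4.1, $\mathcal B(V'')=0$. The hypothesis on $V'$ now gives $V''=0$. ∎

This proof is constructive. When $V=V'$, it shows that $Tv$ is the only $w\in V(n)$ such that

$$\ell_\delta\beta\Big(\psi(\delta x)[B_hw]-\sum_j\psi(\delta x_j)[B_{h_j}v]\Big)=0$$

for all $g$ and $\delta$. Finitely many $g$ suffice, since $V(n)$ is finite-dimensional. Proposition 5.2 expresses each of these conditions through relations among the elements of $\mathcal B_M$.

## 6 Twisted gamma factors

In this section $(\pi,V)$ is irreducible and generic of level $n$, and $v$ is a newvector. We identify $\mathcal W_1$ with $\mathbb C$ so that $\ell_1(v)=1$. Let $\chi$ be a character of $F^\times$ of conductor $\mathfrak p^r$, with $r\ge1$ and $\chi(\varpi)=1$. Put $\omega=m(\left[\begin{smallmatrix}&1\\1&\end{smallmatrix}\right],1)$; this element acts on $\mathcal B$.

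We need three known facts. The last two are written after conjugation by $s_2$.

* Split Bessel functionals are unique. That is, for each character of $F^\times$, the linear forms on $\mathcal B$ that transform by it under the $d(t)$ form a space of dimension at most one ([PT], [RS2, Sect. 6]).
* Novodvorsky's zeta integral is
$$Z_\chi(s,\zeta)=\int_{F^\times}\xi_\zeta(t)\chi(t)|t|^{s-1/2}\,d^\times t,$$
where $\mathfrak o^\times$ has volume $1$. It converges for large $\mathrm{Re}(s)$ to a rational function of $q^{-s}$. The gamma factor is defined by the functional equation
$$Z_{\bar\chi}(1-s,\omega\zeta)=\gamma(s,\pi\otimes\chi,\psi)Z_\chi(s,\zeta)$$
([TB]; see also [RS1, Sect. 2.6]).
* The Atkin–Lehner eigenvalue $\varepsilon_\pi=\pm1$ is given by $\omega d(\varpi^n)v=\varepsilon_\pi v$.

Define

$$C'_\chi=\sum_{c\in(\mathfrak o/\mathfrak p^r)^\times}\bar\chi(c)\,m(\left[\begin{smallmatrix}\varpi^r&c\varpi^n\\&1\end{smallmatrix}\right],1).$$

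**Theorem 6.1.** *Let $f_1,f_2$ be Laurent polynomials, and put $x=q^{1/2-s}$. Then $f_1(X)[C_\chi v]=f_2(X)[C'_\chi v]$ if and only if*
$$f_1(x)\,\gamma(s,\pi\otimes\chi,\psi)=f_2(x)\,\varepsilon_\pi q^{-2r}\mathfrak g(\bar\chi)^4x^{n+4r}.$$

*Proof.* Let $\mathcal B_\chi$ be the subspace of $\mathcal B$ on which $d(\mathfrak o^\times)$ acts by $\bar\chi$. It contains $[C_\chi v]$ and $[C'_\chi v]$. Its submodule $\mathcal B_\chi\cap\mathcal B^\circ$ is free over $\mathbb C[X^{\pm1}]$ on $[D_\chi v]$ and has finite codimension. So $\mathcal B_\chi$ is finitely generated of rank one.

If $\mathcal B_\chi$ had torsion, some quotient $\mathcal B_\chi/(X-z)\mathcal B_\chi$ would have dimension at least two, contrary to uniqueness. Thus $\mathcal B_\chi$ is torsion-free. We have $Z_\chi(s,X\zeta)=xZ_\chi(s,\zeta)$ and $Z_\chi(s,[D_\chi v])=1$. Hence $Z_\chi$ is injective on $\mathcal B_\chi$.

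By (4.3),

$$Z_\chi(s,[C_\chi v])=\chi(-1)q^{-2r}\mathfrak g(\chi)^2x^{-2r}.$$

Substituting $v=\varepsilon_\pi\omega d(\varpi^n)v$ gives $\omega C_{\bar\chi}v=\varepsilon_\pi X^{-n}C'_\chi v$. The functional equation for this vector reads

$$\chi(-1)q^{-2r}\mathfrak g(\bar\chi)^2x^{2r}=\gamma(s,\pi\otimes\chi,\psi)\,\varepsilon_\pi x^{-n}Z_\chi(s,[C'_\chi v]).$$

Since $\mathfrak g(\chi)^2\mathfrak g(\bar\chi)^2=q^{2r}$, we conclude that

$$\gamma(s,\pi\otimes\chi,\psi)\,Z_\chi(s,[C'_\chi v])=\varepsilon_\pi q^{-2r}\mathfrak g(\bar\chi)^4x^{n+4r}\,Z_\chi(s,[C_\chi v]).$$

The theorem follows from the injectivity of $Z_\chi$. ∎

# Part II. Siegel Modular Forms

## 7 Background on Siegel modular forms

In this section we show that $\approx$ is the same as equality in $\mathcal B$. The field is now $\mathbb Q_p$, with $\varpi=p$ and with $\psi$ as in Sect. 1.2. The letter $F$ again denotes a cusp form.

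Let $V$ be the $G$-module generated by the adelizations of $S_k(\mathrm K(N))$. Then $V(n)=S_k(\mathrm K(N))$. The module $V$ is unitary, admissible and generated by $V(n)$, so $V\in\mathcal C$.

We use Schmidt's theorem ([S], restated as [JRS, Theorem 12.1.1]). It says that a newform generates an irreducible representation $\pi_p$, of which it is a newvector, and that $\pi_p$ is generic or of Saito–Kurokawa type. Every summand of $V$ is the local component of a newform of level dividing $N$. Both kinds of representation admit split Bessel functionals [RS2, Sect. 6.2]. Hence $\mathcal B(\pi)\ne0$ for every summand $\pi$ of $V$.

Each $w\in V$ defines a holomorphic cusp form $F_w$, whose coefficient at $S$ we denote by $a_S(w)$. If $w$ is fixed by $m(1,\mathbb Z_p^\times)$, then strong approximation shows that $F_w$ determines $w$.

Let $g\in\mathrm{GSp}(4,\mathbb Q)$ have positive similitude and lie in the local paramodular group at every prime other than $p$. Then $F_{gw}=F_w|_kg^{-1}$. Using this for translations, we see that $a_S(w)=0$ unless $p^jS\in A(N)^+$ for some $j$. By density we also get

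$$a_S(\mathsf n(x,y,z)w)=\psi(\alpha x+by+\gamma z)\,a_S(w)\qquad(x,y,z\in\mathbb Q_p).\tag{7.1}$$

Similarly,

$$a_S(m(A,t)w)=(t\det A)^{-k}a_{tS[A]}(w),\tag{7.2}$$

provided that $t,\det A\in p^{\mathbb Z}$, that $A$ has entries in $\mathbb Z[1/p]$, and that $A_{12}\in N\mathbb Z[1/p]$. The matrices $A$ of this kind with determinant $1$ are dense in $\mathrm{SL}(2,\mathbb Q_p)$. So every coset in $M/(M\cap K)$ has a representative to which (7.2) applies. This justifies the description of $mF$, $C_\chi F$ and $C'_\chi F$ in Sect. 1.2.

**Lemma 7.1.** *Let $w=\sum_im_iv_i$ with $m_i\in M$ and $v_i\in V(n)$. Then $F_w\approx0$ if and only if $[w]=0$. In this case $a_S(w)=0$ on $\Omega_R$ for every $R\ge0$ such that $u(\mathfrak p^R)$ and $u'(\mathfrak p^{n+R})$ fix $w$.*

*Proof.* The group $m(1,\mathbb Z_p^\times)$ is central in $M$, so it fixes $w$. Let $\psi_S$ be the character of $N_P$ in (7.1). The module $\mathcal B$ corresponds to $S_0=[0,1,0]$.

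Assume that $a_S(w)=0$ on $\Omega_R$. Let $O$ be the compact open set of $p$-adic $[\alpha,b,\gamma]$ in $\mathfrak p^R\times\mathbb Z_p^\times\times\mathfrak p^{n+R}$. Choose a Schwartz function $\varphi$ on $N_P$ such that $S\mapsto\int\varphi\psi_S$ is the characteristic function of $O$. Put

$$w'=\int_{N_P}\varphi(\mathsf n)\,\mathsf nw\,d\mathsf n.$$

Since $S_0\in O$, we have $[w']=[w]$. By (7.1), all coefficients of $F_{w'}$ vanish. Since $O$ is stable under $\mathbb Z_p^\times$, the vector $w'$ is fixed by $m(1,\mathbb Z_p^\times)$. Hence $w'=0$, and so $[w]=0$.

Conversely, assume that $[w]=0$. Let $R$ be as in the statement, and let $S\in\Omega_R$. By Hensel's lemma, $z^2-bz+\alpha\gamma$ has a root $z\in\mathbb Z_p$ with $z\equiv b\pmod p$. Put $t=2z-b\in\mathbb Z_p^\times$. Then

$$S=tS_0\Big[\left[\begin{smallmatrix}1&\\ \alpha/t&1\end{smallmatrix}\right]\left[\begin{smallmatrix}1&\gamma/z\\&1\end{smallmatrix}\right]\Big].$$

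The corresponding element $m=m(1,t)u(\alpha/t)u'(\gamma/z)$ fixes $w$ and satisfies $\psi_S(m^{-1}\mathsf nm)=\psi_{S_0}(\mathsf n)$. By (7.1), the linear form $a_S\circ m^{-1}$ factors through $\mathcal B$. Hence $a_S(w)=a_S(m^{-1}w)=0$. ∎

## 8 Hecke operators and Fourier coefficients

### 8.1 Applications

*Proof of Theorem 1.3.* Let $v$ be the adelization of $F$, and let $w=\sigma_{n-1}v$. For $S\in A(N/p^2)^+$, the formulas of [JRS, Chap. 11] state that

$$a_S(w)=p^{-k-1}a_1(S),\qquad a_S(T^s_{1,0}w)=p^{3-k}\sum_{c\bmod p}a_{S_c}(w),\tag{8.1}$$

$$a_S(T^s_{0,1}w)=p^{3-k}a_{pS}(w)+p\sum_{c\bmod p}a_{p^{-1}S_c}(w),\tag{8.2}$$

where $S_c=S\left[\begin{smallmatrix}1&\\c&p\end{smallmatrix}\right]$.

(1) By (7.1), $a_S$ kills every vector fixed by $\mathsf n(0,\mathfrak p^{-1},0)$. This includes $\eta w$, $\eta v_2$ and $v_3$. Also, $a_S$ is unchanged by $\tau_n$ and $\tau_{n-1}$. So (3.1) and (8.1) give the formula for $a''$. By (3.4), (K5) and (7.2),

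$$a'(S)=p^{3-k}a(pS)+p\sum_{c\bmod p}a(p^{-1}S_c)+p\sum_{c'\bmod p}a\big(p^{-1}S\left[\begin{smallmatrix}p&Nc'\\&1\end{smallmatrix}\right]\big).$$

In each sum exactly one argument lies in $A(N)^+$, namely $S^+$ in the first and $S^-$ in the second.

(2) For these $S$, the form $a_S$ vanishes on $V(n-1)$ by (7.1). Apply it to (3.2) and (3.3), and use (8.1) and (8.2). The first formula of (8.1) may be used for every $S'=p^{-1}S_c$. Indeed, if $S'\notin A(N/p^2)^+$, then its first entry is not integral, and both $a_{S'}(w)$ and $a_1(S')$ vanish.

(3) Let $y\in V(n)$ be the difference of two solutions. Its coefficients with $p\nmid b$ vanish. So $y$ has the same Fourier expansion as its average over $\mathsf n(0,\mathfrak p^{-1},0)$, and hence equals that average. By Lemma 3.2, $y=\eta y'$ with $y'\in V(n-2)$, and then $\sigma_{n-1}y=y'$.

By (2) and (8.1), $a_S(y')=0$ unless $S\in A(N/p)^+$. The same averaging argument shows that $\mathsf n(0,0,\mathfrak p^{1-n})$ fixes $y'$. Since

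$$t_{n-1}=\mathsf n(0,0,-p^{1-n})\ {}^t\mathsf n(0,0,p^{n-1})\ \mathsf n(0,0,-p^{1-n}),$$

the vector $y'$ is fixed by $t_{n-1}t_{n-2}^{-1}=\eta$. By (7.2),

$$a_S(y')=p^{jk}a_{[\alpha,\,b/p^j,\,\gamma/p^{2j}]}(y')$$

for all $j$. The right side is zero for large $j$. Hence $y'=0$ and $y=0$.

(4) If no such $S$ existed, the first step of the proof of (3) would show that $F$ is an oldform. ∎

*Proof of Theorems 1.1, 1.2 and 1.4.* By Lemma 7.1, each relation $\approx$ in these theorems is equivalent to the corresponding equality in $\mathcal B(V)$. Since $V$ is semisimple, such an equality may be tested in any subrepresentation containing the vectors involved.

Theorem 1.1 now follows from Theorem 5.3. The statement $F\not\approx0$ follows from Theorem 1.3(4) and Lemma 7.1 with $R=0$. Theorem 1.4 follows from Theorem 6.1.

For Theorem 1.2, apply Theorem 5.4 to the representations generated by $Y$ and $Y'$. Their $K$-fixed subspaces are $Y$ and $Y'$, and the hypothesis on the summands was verified in Sect. 7. The last assertion holds because an irreducible representation with a non-zero $K$-fixed vector is determined by its Hecke module. ∎

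### 8.2 Examples

Let $N=16$, $p=2$ and $S=[2,-53,352]$, which has discriminant $-7$. The forms $S^\pm$ have the same discriminant as $S$ and the same middle coefficient modulo $32$. The class number is one, so they are properly equivalent to $S$ at level $16$ [GKZ, Sect. I.1]. Thus $a(S^\pm)=a(S)$, and for a newform with $a(S)\ne0$ Theorem 1.3 gives

$$\lambda_2=2^{3-k}\,\frac{a(2S)}{a(S)}+4.$$

The coefficients of two newforms from [PSY] are tabulated in [JRS, Sect. 12.3]. They give the following values.

| newform | $k$ | $a(S)$ | $a(2S)$ | $\lambda_2$ |
|---|---|---|---|---|
| $F_{7\text{-}16\text{-}2}$ | $7$ | $1$ | $-112$ | $-3$ |
| $F_{10\text{-}16\text{-}2}$ | $10$ | $-1$ | $768$ | $-2$ |

Both values agree with [JRS]. There the two forms fall under different cases of the main theorem, and the identities for $\lambda_2$ involve coefficients of discriminant $-112$ or beyond. Here one formula and the discriminants $-7$ and $-28$ suffice.
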